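# The Steady State Fluctuation Relation Without Chaos: Models, Mathematical Theory, Arithmetic Obstructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In finite deterministic systems, the steady state fluctuation relation has been proved under hyperbolicity assumptions, and has been attributed to the decay of correlations. We prove it for dissipative systems with zero entropy, no positive Lyapunov exponent, and a steady state that is not mixing. These are analytic Möbius maps of the circle driven by an irrational rotation. They include a thermostatted particle in a quasiperiodic field and the Harper map. We give: **a)** conditions which determine the large deviation rate of the dissipation exactly; **b)** a proof that, for almost all parameters, either the steady state has no fluctuations on the large deviation scale or the fluctuation relation holds; **c)** for an explicit time reversible model, a necessary and sufficient condition on the driving frequency.

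## 1. Introduction

In 1993, Evans, Cohen and Morriss found a symmetry between the positive and negative fluctuations of the power dissipated in a thermostatted fluid [1]. In 1994, Evans and Searles showed that reversibility alone yields such a fluctuation relation (FR) for ensembles that start from equilibrium [2]. In 1995, Gallavotti and Cohen proved it for the steady state of reversible, transitive Anosov systems [3].

In 2007, Rondoni and Mejía-Monasterio [4], following [5], argued that the steady state FR for the dissipation function $\Omega$ does not depend on hyperbolicity. They derived it from reversibility, convergence to a steady state, and a bound on a conditional average that expresses the decay of the correlations of $\Omega$. The bound was an assumption, and they asked for systems in which this average can be controlled rigorously. In the one example for which they report an explicit computation, the isokinetic particle in a constant field, the bound and the FR both fail.

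Here we let the field acting on that particle vary quasiperiodically, and obtain the steady state FR with no unproved assumption. Section 2 recalls earlier work, and Section 3 introduces the models. Section 4 derives the FR from three conditions. Section 5 verifies them for almost all parameters. Section 6 treats one model for every irrational frequency, and Section 7 concludes.

### 1.1 Prologue

How much chaos does the FR need? Let $\mu_\infty$ be the steady state, $\sigma>0$ its mean dissipation, and $\overline\Omega_{0,\tau}$ the dissipation averaged over a time $\tau$. Put $A^\pm_\delta=(\pm A-\delta,\pm A+\delta)$. We prove the relation

$$
\lim_{\tau\to\infty}\frac1\tau\ln\frac{\mu_\infty(\overline\Omega_{0,\tau}\in A^+_\delta)}{\mu_\infty(\overline\Omega_{0,\tau}\in A^-_\delta)}=A,\qquad \delta>0,\quad |A|+\delta<\sigma, \tag{1}
$$

for systems whose steady state is isomorphic to a rotation of the circle.

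The mechanism differs from the chaotic one. A trajectory dissipates at the rate $+\sigma$, except after it meets a rare *resonant* phase of the driving. It may then dissipate at the rate $-\sigma$ for a time $d$, and this has probability about $e^{-\sigma d}$. If resonances are isolated, a fluctuation consists of one such episode. Then $A\tau=\sigma(\tau-2d)$, the probability is about $e^{-\tau(\sigma-A)/2}$, and (1) follows. The rest of the paper proves these statements, and shows that the FR can fail when resonances repeat.

## 2. Concise history of the problem

The theorem of [3] was extended to Anosov flows by Gentile [6], and to expansive homeomorphisms with specification by Maes and Verbitskiy [7]. Relations in a restricted range were later obtained for nonuniformly hyperbolic systems [8] and for the forced Lorentz gas [9]. In 2011, Jakšić, Pillet and Rey-Bellet recast the passage from transient to steady states as an exchange of limits in a differentiable generating function [10]. The monograph [11] gives a recent account. To our knowledge, all finite-dimensional deterministic systems for which a nontrivial steady state FR has been proved have positive entropy.

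The evidence without chaos has been negative or incomplete. In 1999, Cohen and Gallavotti used the isokinetic particle to show that the transient FR does not imply the steady state one [12]. In 2000, Lepri, Rondoni and Benettin observed the FR numerically in a nonchaotic wind-tree model, but only in a long transient that ends on a periodic orbit [13]. In 2007, Kurchan described the steady state theorem as resting on two ingredients: a sufficiently chaotic attractor, and an attractor interwoven with the repeller [14].

Our attractors are strange and nonchaotic, of the kind found by Herman in 1983 [15]. Finite time Lyapunov exponents on such attractors have been studied numerically [16]. For pinched interval maps, Remo, Fuhrmann and Jäger proved that positive values are exponentially rare [17]. A symmetry of FR type is also known for products of *random* unimodular matrices; see [18].

Our tools come from the theory of quasiperiodic operators. We use the averaging of Herman and of Avila and Bochi [15,19], the elimination of double resonances of Bourgain and Goldstein [20], Jitomirskaya's use of Lagrange interpolation [21], and Gordon's use of repetitions [22]. Piecewise exponential profiles of solutions, like those of Section 4, appear in the work of Jitomirskaya and Liu [23]. What is new here is the exact rate of the steady state fluctuations, the FR, and its arithmetic threshold.

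## 3. Dynamical models

### 3.1 The models

Let $\mathbb T=\mathbb R/\mathbb Z$, and let $|y|_{\mathbb T}$ be the distance from $y$ to the integers. A phase point is $\Gamma=(x,p)$, with $x\in\mathbb T$, $p\in\mathbb C$ and $|p|=1$. The dynamics is

$$
S(x,p)=(x+\omega,\,g_x(p)),
$$

where $\omega$ is irrational and $g_x$ is the Möbius map of a matrix $G(x)=G(x;\omega,\theta)$. We call $\omega$ the frequency and $\theta$ the bias, and we assume the following.

**(H1)** $G$ is $SL(2,\mathbb C)$-valued and holomorphic in $(x,\omega,\theta)$ near $\mathbb R\times\mathbb R\times\mathbb C$. It satisfies $G(x+1)=\pm G(x)$, and lies in $SU(1,1)$ for real arguments.

**(H2)** For real $x,\omega$ and $\operatorname{Im}\theta\ge0$, the map $g_x$ sends the closed unit disc into itself. For $\theta=i$, the map $g_{x+\omega}\circ g_x$ sends it into the open disc.

*The isokinetic particle.* Take a particle of unit mass, charge and speed in the plane, with momentum $p$, electric field $E(t)$, magnetic field $\theta$ and a Gaussian thermostat:

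$$
\dot p=E+i\theta p-\alpha p=i\theta p+\tfrac12(E-\bar Ep^2),\qquad \alpha=\operatorname{Re}(\bar Ep). \tag{2}
$$

The dissipated power $\alpha$ is also the phase space contraction rate. Let $E(t)=\mathcal E(t,x+\omega t)$, with $\mathcal E$ analytic on $\mathbb T^2$. Since (2) is a Riccati equation, its time-one map satisfies (H1). It satisfies (H2) because, for $\operatorname{Im}\theta>0$, the Riccati field points strictly inward on $|p|=1$. If $\mathcal E$ is real and even, $(x,p)\mapsto(-x,-\bar p)$ is a time reversal.

*The Harper map.* The map $w\mapsto\theta-2\lambda\cos2\pi x-1/w$ satisfies (H1) and (H2) once the upper half plane is identified with the disc. It is reversed by $(x,w)\mapsto(\omega-x,1/w)$.

*The pulsed particle.* Let each period of (2) consist of an electric pulse of impulse $a/2>0$, a magnetic rotation by the angle $2\pi x$, and a second equal pulse. The magnetic field is ramped, so that $x$ grows by $\omega$ per period. Then

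$$
G(x)=H\begin{pmatrix}e^{i\pi x}&0\\0&e^{-i\pi x}\end{pmatrix}H,\qquad
H=\begin{pmatrix}\cosh\frac a4&\sinh\frac a4\\ \sinh\frac a4&\cosh\frac a4\end{pmatrix}. \tag{3}
$$

This is Herman's example [15], up to a constant conjugacy and a double cover in $x$. It is reversed by $(x,p)\mapsto(\omega-x,-p)$. A bias would only shift $x$, so we omit it.

### 3.2 Dissipation and steady state

The initial measure $\mu$ is uniform, and $\mu_t$ is its image under $S^t$. The dissipation function of [4] is then the contraction rate, $\Omega(x,p)=-\ln|g_x'(p)|$. We write

$$
\Omega_{j,k}=\sum_{m=j}^{k-1}\Omega\circ S^m,\qquad \overline\Omega_{0,\tau}=\Omega_{0,\tau}/\tau .
$$

A fixed unitary conjugacy identifies $SU(1,1)$ with $SL(2,\mathbb R)$, and $p$ with a unit vector $\pm v\in\mathbb R^2$. Put $G_n(x)=G(x+(n-1)\omega)\cdots G(x)$ and $G_{-n}(x)=G_n(x-n\omega)^{-1}$. Then

$$
\Omega_{0,n}=2\ln\|G_n(x)v\|,\qquad \Omega_{-n,0}=-2\ln\|G_{-n}(x)v\| .
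$$

Hence $\Omega_{0,n}(x,\cdot)$ has maximum $N_n(x)=2\ln\|G_n(x)\|$ and minimum $-N_n(x)$. Define

$$
\sigma=\lim_n\frac1n\int N_n\,dx=\inf_n\frac1n\int N_n\,dx .
$$

By Furman's theorem [24], $\limsup_n\sup_xN_n(x)/n\le\sigma$. So there is a nondecreasing sequence $0\le r_n=o(n)$ such that

$$
|\Omega_{0,n}|\le N_n\le\sigma n+r_n . \tag{4}
$$

Telescoping the product $G_n$, and using (4), we obtain

$$
\|G_n(x)-G_n(x')\|\le Cn\,|x-x'|\,e^{\sigma n/2+r_n}. \tag{5}
$$

The same bound holds for $G_{-n}$, since inversion in $SL(2,\mathbb R)$ preserves the norm of differences.

Let $\sigma>0$. By Oseledets' theorem there is a measurable invariant graph $p=u(x)$ which, for almost every $x$, attracts all $p$ but one. Let $\mu_\infty$ be the lift of $dx$ to this graph, and $\langle\cdot\rangle_\infty$ the corresponding average. Then $\mu_t\to\mu_\infty$ weakly, $\mu_\infty$ gives the time averages of $\mu$-almost every trajectory, and $\langle\Omega\rangle_\infty=\sigma$.

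The Lyapunov exponents of $\mu_\infty$ are $0$ and $-\sigma$, and $(S,\mu_\infty)$ is isomorphic to the rotation by $\omega$. The topological entropy of $S$ is zero, because neither the rotation nor the circle homeomorphisms on the fibres produce entropy.

We call the system *locked* if the matrix cocycle $G$ is uniformly hyperbolic. In that case $u$ is continuous. We use two published results.

**Bounded solutions** [25]. *If the system is not locked, there are $x_0$ and a unit vector $v_0$ with $\sup_{k\in\mathbb Z}\|G_k(x_0)v_0\|<\infty$.*

**Deviations of the norm** ([26], Lemma 4; [27] for general analytic cocycles). *Fix $\omega$, $\theta$ and $\kappa>0$. There are $K,c>0$ such that, for every large continued fraction denominator $q$ of $\omega$ and every $n\ge Kq$,*

$$
|\{x:N_n(x)\le(\sigma-\kappa)n\}|\le e^{-cq}. \tag{6}
$$

The proof of (6) uses only that $N_n/n$ extends to a uniformly bounded periodic subharmonic function on a strip, and changes by $O(1/n)$ under $x\mapsto x+\omega$. The sign in (H1) therefore plays no role.

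## 4. The mathematical theory

Call a phase $x$ *$(\ell,\varepsilon)$-resonant* if

$$
N_{2\ell}(x-\ell\omega)\le(2\sigma-\varepsilon)\ell .
$$

Along the trajectory of $(x,p)$, call the time $j$ resonant if $x+j\omega$ is a resonant phase. In this section we assume the following.

**Conditions:**

**1.** *$\sigma>0$, and the system is not locked.*

**2.** *$\langle e^{-\Omega_{0,\tau}}\rangle_\infty\le e^{o(\tau)}$.*

**3.** *For every small $\varepsilon>0$ there are integers $\ell=\ell(\tau)\to\infty$, with $\ell\le\varepsilon\tau$, such that for large $\tau$ no two $(\ell,\varepsilon)$-resonant phases differ by $k\omega$ with $\varepsilon\tau\le k\le3\tau$.*

By stationarity and Markov's inequality, Condition 2 gives

$$
\mu_\infty(\Omega_{j,k}\le-R)\le e^{-R+o(\tau)},\qquad 0\le k-j\le3\tau . \tag{7}
$$

Below, $\varepsilon$ is small and fixed, and $\tau$ is large. The symbol $O(\varepsilon\tau)$ denotes a quantity bounded by $C\varepsilon\tau$, with $C$ independent of $\varepsilon$, of $\tau$ and of the trajectory.

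### 4.1 Trajectories between resonances

Let $U,V\in SL(2,\mathbb R)$ and let $v$ be a unit vector. Insert $I=vv^T+v^\perp(v^\perp)^T$ between $U$ and $V$, and note that $\|V^Tv^\perp\|=\|V^{-1}v\|$. This yields

$$
\|UV\|\le\|Uv\|\,\|V\|+\|U\|\,\|V^{-1}v\| . \tag{8}
$$

Apply (8) to the two halves of $G_{2\ell}$, with $\ell$ so large that $r_\ell+2\ln2\le\varepsilon\ell$. By (4), if the time $j$ is not resonant, then

$$
\Omega_{j-\ell,j}\le-(\sigma-2\varepsilon)\ell\qquad\text{or}\qquad\Omega_{j,j+\ell}\ge(\sigma-2\varepsilon)\ell . \tag{9}
$$

This step uses only $\sigma>0$.

Cut time into blocks of length $\ell$. Call a block *positive* if its dissipation is at least $(\sigma-2\varepsilon)\ell$, and *negative* if it is at most $-(\sigma-2\varepsilon)\ell$. For $2\varepsilon<\sigma$, no block is both.

Let $J$ be an interval of length at most $3\tau$ with no resonant time. By (9), every block of $J$ that follows a block of $J$ which is not negative is positive. So $J$ consists of a run of negative blocks, at most one further block, and a run of positive blocks. Either run may be empty. Together with (4), this gives a *turning time* $t\in J$ such that

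$$
\Omega_{j,k}=\sigma\big(|k-t|-|j-t|\big)+O(\varepsilon\tau),\qquad j\le k\ \text{ in }J. \tag{10}
$$

Since $\Omega$ is bounded, (10) survives an enlargement of $J$ by $O(\varepsilon\tau)$.

### 4.2 The upper bound

Fix $|A|<\sigma$, and consider a trajectory with $\Omega_{0,\tau}\le A\tau$. By Condition 3, its resonant times in $[-\tau,\tau]$ lie in an interval of length less than $\varepsilon\tau$. Apply (10) on each side of that interval. We obtain times $-\tau\le t_1\le t_*\le t_2\le\tau$ such that, up to $O(\varepsilon\tau)$, the accumulated dissipation has slopes

$$
-\sigma,\ +\sigma,\ -\sigma,\ +\sigma\qquad\text{on}\qquad[-\tau,t_1],\ [t_1,t_*],\ [t_*,t_2],\ [t_2,\tau].
$$

If there is no resonant time, take $t_*=t_2=\tau$.

If $t_1\ge0$, then $\Omega_{-\tau,0}=-\sigma\tau+O(\varepsilon\tau)$. If $t_1<0$, let $d$ be the length of $[t_*,t_2]\cap[0,\tau]$. Then

$$
\Omega_{0,\tau}=\sigma(\tau-2d)+O(\varepsilon\tau),\qquad\Omega_{t_*,t_2}\le-\sigma d+O(\varepsilon\tau),
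$$

and the first equation gives $\sigma d\ge(\sigma-A)\tau/2-O(\varepsilon\tau)$.

In both cases some window $[j,k]\subset[-\tau,\tau]$ has $\Omega_{j,k}\le-(\sigma-A)\tau/2+O(\varepsilon\tau)$. There are at most $(2\tau+1)^2$ windows. Summing (7) over them, and then letting $\varepsilon\to0$, we get

$$
\limsup_{\tau\to\infty}\frac1\tau\ln\mu_\infty(\overline\Omega_{0,\tau}\le A)\le-\frac{\sigma-A}2 . \tag{11}
$$

### 4.3 The lower bound

Take the bounded solution $(x_0,v_0)$ provided by Condition 1, and let

$$
X=\{x:|x-x_0|\le e^{-(\sigma+\varepsilon)\tau}\}.
$$

By (8) and (4), $N_{2\ell}(x_0-\ell\omega)\le\sigma\ell+o(\ell)$. By (5), the same bound holds for all $x\in X$, so every $x\in X$ is resonant. Condition 3 then shows that (10) holds on $[0,3\tau]$ and on $[-3\tau,0]$, for every trajectory whose phase at time $0$ lies in $X$.

Consider first the bounded solution. Its $\Omega_{0,3\tau}$ is bounded above, so its turning time in $[0,3\tau]$ is at least $3\tau/2-O(\varepsilon\tau)>\tau$. Its $\Omega_{-3\tau,0}$ is bounded below, so its turning time in $[-3\tau,0]$ is less than $-\tau$. Therefore

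$$
\|G_{\pm\tau}(x)v_0\|\le e^{-\sigma\tau/2+O(\varepsilon\tau)} \tag{12}
$$

for $x=x_0$. By (5), the bound (12) extends to all $x\in X$.

Now consider a steady state trajectory $(x,v)$ with $x\in X$. If its turning time in $[-3\tau,0]$ exceeds $-\tau$, then $\Omega_{-3\tau,-\tau}=-2\sigma\tau+O(\varepsilon\tau)$. By (7), this has probability at most $e^{-2\sigma\tau+O(\varepsilon\tau)}$, which is less than $|X|/2$.

For the remaining $x\in X$ we have $\Omega_{-\tau,0}=\sigma\tau+O(\varepsilon\tau)$, that is, $\|G_{-\tau}(x)v\|\le e^{-\sigma\tau/2+O(\varepsilon\tau)}$. Since the matrices preserve area, (12) gives

$$
|\det(v,v_0)|\le\|G_{-\tau}(x)v\|\,\|G_{-\tau}(x)v_0\|\le e^{-\sigma\tau+O(\varepsilon\tau)} .
$$

It follows that

$$
\|G_\tau(x)v\|\le\|G_\tau(x)v_0\|+|\det(v,v_0)|\,\|G_\tau(x)\|\le e^{-\sigma\tau/2+O(\varepsilon\tau)} .
$$

We have thus shown that, for a constant $C$ independent of $\varepsilon$ and all large $\tau$,

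$$
\mu_\infty\big(\Omega_{0,\tau}\le-(\sigma-C\varepsilon)\tau\big)\ge e^{-(\sigma+\varepsilon)\tau}. \tag{13}
$$

Given $|A|<\sigma$ and $0<\eta<\sigma+A$, apply (13) at the time $k=\lceil(\sigma-A+\eta)\tau/2\sigma\rceil\le\tau$. On that event, (4) gives

$$
\Omega_{0,\tau}\le-(\sigma-C\varepsilon)k+\sigma(\tau-k)+r_\tau\le A\tau ,
$$

provided $C\varepsilon<\eta$ and $\tau$ is large. The event has probability at least $e^{-(\sigma+\varepsilon)k}$. Letting $\varepsilon\to0$ and then $\eta\to0$ gives the lower bound that matches (11).

The limit in (11) is strictly increasing in $A$. Hence the probability of an interval has the exponential rate of its right endpoint. For $A^+_\delta$ and $A^-_\delta$ these rates are $-(\sigma-A-\delta)/2$ and $-(\sigma+A-\delta)/2$, and their difference is $A$. We have proved:

**Theorem 1.** *Under Conditions 1, 2 and 3, every nondegenerate interval $I\subset(-\sigma,\sigma)$ satisfies*

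$$
\lim_{\tau\to\infty}\frac1\tau\ln\mu_\infty(\overline\Omega_{0,\tau}\in I)=-\frac{\sigma-\sup I}2 . \tag{14}
$$

*In particular, the steady state FR (1) holds.*

By (4), no value outside $[-\sigma,\sigma]$ occurs asymptotically. So (1) covers the whole interior of the range of the fluctuations.

### 4.4 Consequences for the conditional average

The quantity left uncontrolled in Section 5 of [4] is

$$
M(A,\delta,t_0,\tau)=\frac1\tau\ln\Big\langle e^{-\Omega_{0,t_0}-\Omega_{t_0+\tau,2t_0+\tau}}\Big\rangle_{\overline\Omega_{t_0,t_0+\tau}\in A^+_\delta},
$$

where the conditional average is taken with respect to $\mu$.

Suppose that $S$ has a time reversal $\iota$ that preserves $\mu$, as in the three examples. The substitution $\Gamma\mapsto\iota S^{2t_0+\tau}\Gamma$ has Jacobian $e^{-\Omega_{0,2t_0+\tau}}$ and changes the sign of $\Omega_{t_0,t_0+\tau}$. Hence

$$
e^{\tau M}=\frac{\int_{\{\overline\Omega_{0,\tau}\in A^-_\delta\}}e^{-\Omega_{0,\tau}}\,d\mu_{t_0}}{\mu_{t_0}(\overline\Omega_{0,\tau}\in A^+_\delta)} .
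$$

As $t_0\to\infty$, the limit points of the numerator and of the denominator lie between their $\mu_\infty$-values for the open and for the closed intervals. Cut $A^-_\delta$ into short intervals and apply (14). Both quantities are then seen to have the rate $-(\sigma-A-\delta)/2$. Therefore

$$
\lim_{\tau\to\infty}\ \limsup_{t_0\to\infty}|M(A,\delta,t_0,\tau)|=0,\qquad|A|+\delta<\sigma . \tag{15}
$$

This is the subexponential bound which [4] identifies as sufficient for the FR.

## 5. Applicability of the conditions

### 5.1 Averaging over the bias

Fix $\omega$, an initial point $\Gamma$, and $t_0\ge2$. Let $p_{t_0}(\theta)$ be the momentum at time $t_0$. Let $(c,d)$ be the bottom row of $G_\tau(x+t_0\omega)$, in the disc representation, and put $W=-c/d$.

For $\operatorname{Im}\theta\ge0$, (H2) shows that the corresponding Möbius map has no pole in the closed disc. Hence $|W|<1$, and both $W$ and $p_{t_0}$ are holomorphic in $\theta$. For real $\theta$ we have $|d|^2-|c|^2=1$ and $|p_{t_0}|=1$, so

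$$
e^{-\Omega_{t_0,t_0+\tau}}=\frac1{|cp_{t_0}+d|^2}=\frac{1-|W|^2}{|1-Wp_{t_0}|^2}=\operatorname{Re}\frac{1+Wp_{t_0}}{1-Wp_{t_0}} . \tag{16}
$$

The last expression is a positive harmonic function in the upper half plane, continuous up to the real axis. Its Poisson integral is thus at most its value at $\theta=i$. By (H2) and compactness, $|p_{t_0}(i)|\le\rho<1$, with $\rho$ independent of $\Gamma$ and $t_0$. Hence

$$
\int_{\mathbb R}e^{-\Omega_{t_0,t_0+\tau}}\,\frac{d\theta}{\pi(1+\theta^2)}\le\frac{1+\rho}{1-\rho}.
$$

Integrate over $\mu$, let $t_0\to\infty$, and use Fatou's lemma on the set $\{\theta:\sigma>0\}$. The same bound follows for the integral of $\langle e^{-\Omega_{0,\tau}}\rangle_\infty$ over that set. So $\sum_\tau\tau^{-2}\langle e^{-\Omega_{0,\tau}}\rangle_\infty$ is finite for almost every such $\theta$.

Thus, for each irrational $\omega$, Condition 2 holds for almost every $\theta$ with $\sigma>0$.

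### 5.2 Elimination of double resonances

Now fix $\theta$, and let $\omega$ range over a unit interval, which we take to be $[0,1]$. The argument is a variant of that of [20], and we give it in full.

*An estimate for polynomials.* Let $n$ be large. Let $P(x,\omega)$ be a real polynomial in $\cos2\pi x$, $\sin2\pi x$ and $\omega$, not identically zero, of degree at most $D$, where $2\le D\le n^{3/100}$. Put $\eta=n^{-10}$, and define the compact set

$$
Y=\{(\omega,y)\in[0,1]\times\mathbb T:\ P(x,\omega)=P(x',\omega)=0,\ |x'-x-y|_{\mathbb T}\le2\eta\ \text{ for some }x,x'\}.
$$

We claim that

$$
\big|\{\omega:(\omega,k\omega)\in Y\text{ for some integer }k\in[\sqrt n,n]\}\big|\le Cn^{-1/4}. \tag{17}
$$

For all but finitely many $\omega$, the function $P(\cdot,\omega)$ has at most $2D$ zeros. Hence $|Y|\le16D^2\eta$.

Each section $Y_y=\{\omega:(\omega,y)\in Y\}$ is the projection of a real algebraic set in $\mathbb R^7$, defined by equations of degree at most $D$. The coordinates are $\omega$, the sines and cosines of $2\pi x$ and $2\pi x'$, and two slack variables, for the inequalities $\omega(1-\omega)\ge0$ and $\cos2\pi(x'-x-y)\ge\cos4\pi\eta$. By Milnor's theorem [28], such a set has at most $D(2D-1)^6$ components. So $Y_y$ is a union of at most $(2D)^7$ intervals or points.

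Call $y$ *bad* if $|Y_y|>n^{-6}$, or if $|jy|_{\mathbb T}\le n^{-4}$ for some $1\le j\le n$. The bad $y$ have measure at most $16D^2n^{-4}+2n^{-3}\le3n^{-3}$. Hence the $\omega$ for which some $k\omega$ with $1\le k\le n$ is bad have measure at most $3n^{-2}$.

Let $y\in[0,1)$ be good, and consider the points $(y+m)/k$ with $0\le m<k\le n$. Two of them with the same $k$ are at least $1/n$ apart. Two with $k\ne k'$ are at least $|(k-k')y|_{\mathbb T}/n^2>n^{-6}$ apart. So each component of $Y_y$ contains at most one of them.

Changing variables to $y=k\omega \bmod 1$, we see that the remaining $\omega$ in (17) have measure at most

$$
\int_{y\text{ good}}\ \sum_{\sqrt n\le k\le n}\frac1k\,\#\Big\{m:\frac{y+m}k\in Y_y\Big\}\,dy\le\frac{(2D)^7}{\sqrt n}\le128\,n^{-0.29}.
$$

This proves (17).

*Application to the resonant phases.* Let $n$ be a power of $2$, and put $\ell=\lfloor n^{1/100}\rfloor$. In the real representation, let $Q_\ell(x,\omega)$ be the sum of the squares of the entries of $G_{2\ell}(x-\ell\omega)$. Then

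$$
e^{N_{2\ell}(x-\ell\omega)}\le Q_\ell(x,\omega)\le e^{N_{2\ell}(x-\ell\omega)}+1 .
$$

The function $Q_\ell$ is periodic in $x$. It is holomorphic and bounded by $e^{C\ell}$ for $|\operatorname{Im}x|<c$ and $\operatorname{dist}(\omega,[0,1])<c/\ell$. Truncating its Fourier series in $x$ and its Chebyshev series in $\omega$ gives, for large $\ell$, a real polynomial $P_\ell$ of degree at most $\ell^3$ with $|P_\ell-Q_\ell|\le1$ on $\mathbb T\times[0,1]$.

For each rational $s>0$, apply (17) to $P_\ell-e^{s\ell}$ whenever this function is not identically zero. The bounds are summable over the powers of $2$. So almost every $\omega$ belongs, for each $s$, to only finitely many of the sets in (17). Moreover, the denominators of almost every $\omega$ satisfy $q_{j+1}\le q_j^2$ for large $j$.

Take an $\omega$ with both properties and with $\sigma>0$. Given $0<\varepsilon<\sigma$, choose a rational $s\in(2\sigma-\varepsilon,2\sigma)$. For large $\ell$ there is a denominator $q\in[\ell^{1/3},\ell^{2/3}]$. So (6) gives

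$$
|\{x:P_\ell(x,\omega)\le e^{s\ell}\}|\le e^{-c\ell^{1/3}}<\eta .
$$

In particular, $P_\ell-e^{s\ell}$ is not identically zero. An $(\ell,\varepsilon)$-resonant phase has $P_\ell<e^{s\ell}$, and so it lies within $\eta$ of a zero of $P_\ell(\cdot,\omega)-e^{s\ell}$. Two resonant phases that differ by $k\omega$ would therefore give $(\omega,k\omega)\in Y$. For large $n$ and $\sqrt n\le k\le n$, this has been excluded.

Given $\tau$, take the power of $2$ with $3\tau\le n<6\tau$. For large $\tau$ we have $\ell\le\sqrt n\le\varepsilon\tau$, and Condition 3 follows.

### 5.3 The result for almost all parameters

Only rational values of $\varepsilon$ are needed in Section 4, so the parameter sets above can be taken to be Borel. By Fubini's theorem, Conditions 2 and 3 hold for almost every $(\omega,\theta)$ with $\sigma>0$.

Two cases remain. If $\sigma=0$, (4) shows that $\overline\Omega_{0,\tau}\to0$ uniformly. If the system is locked, $\Omega(x,u(x))$ is continuous, and its averages under the rotation converge uniformly. We obtain:

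**Theorem 2.** *Let $G$ satisfy (H1) and (H2). For Lebesgue almost every $(\omega,\theta)\in\mathbb R^2$, one of the following holds.*

*(a) $\sigma=0$, and $\overline\Omega_{0,\tau}\to0$ uniformly in phase space.*

*(b) The system is locked, and $\overline\Omega_{0,\tau}\to\sigma$ uniformly on the support of $\mu_\infty$.*

*(c) $\sigma>0$, the system is not locked, and both (14) and the steady state FR (1) hold.*

For the flow (2), passing from integer to real times changes the accumulated dissipation by a bounded amount. So (14) and (1) carry over to continuous time.

Case (c) occurs on a set of positive measure. For the Harper map with $\lambda>1$, one has $\sigma\ge2\ln\lambda$ [15]. The map is not locked exactly when $\theta$ lies in the spectrum of the almost Mathieu operator [29], and this spectrum has measure $4(\lambda-1)$ [30]. So the FR holds for almost every $\omega$ and almost every $\theta$ in that spectrum.

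## 6. The pulsed particle

For the model (3) no exceptional set is left undecided. Define

$$
\beta(\omega)=\limsup_{k\to\infty}\frac1k\ln\frac1{|k\omega|_{\mathbb T}} .
$$

This vanishes for every Diophantine $\omega$, and is positive on a dense $G_\delta$ set.

### 6.1 Exact results

Put $z=e^{2\pi ix}$. Up to a scalar of modulus one, $G(x)$ equals $H\operatorname{diag}(z,1)H$. Let $(c_n(z),d_n(z))$ be the bottom row of the corresponding product of $n$ matrices. Its entries are polynomials of degree at most $n$, and

$$
d_n(0)=\cosh^2\!\tfrac a4\,\big(\cosh\tfrac a2\big)^{n-1},\qquad c_n(0)/d_n(0)=\tanh\tfrac a4 .
$$

For $|z|\le1$ the maps send the closed disc into itself, so $|c_n|<|d_n|$ and $d_n$ has no zeros there. On $|z|=1$ we have $|d_n|\le\|G_n\|\le2|d_n|$. The mean value property of $\ln|d_n|$ gives the known value [15,19]

$$
\sigma=2\ln\cosh\tfrac a2 .
$$

Next, fix the initial momentum and regard (16) as a function of $z$. It is harmonic in the closed disc. At $z=0$ one has $p_{t_0}=\tanh\frac a4$ and $W=-\tanh\frac a4$, for all $t_0,\tau\ge1$. Averaging over $x$ and the initial momentum, and letting $t_0\to\infty$, we find

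$$
\langle e^{-\Omega_{0,\tau}}\rangle_\infty=\frac{1-\tanh^2\frac a4}{1+\tanh^2\frac a4}=e^{-\sigma/2}\qquad\text{for all }\tau\ge1 . \tag{18}
$$

Avila and Krikorian proved the following [31]: if a smooth $SL(2,\mathbb R)$ cocycle over an irrational rotation turns every direction with positive speed as $x$ increases, then its projective action is minimal. This applies to (3) on the double cover in $x$, so $S$ is minimal. Hence the system is not locked, and $\mu_\infty$ has full support.

The range of the continuous function $\overline\Omega_{0,\tau}$ contains $[-\sigma,\sigma]$, because $\max_xN_\tau\ge\sigma\tau$. So both probabilities in (1) are positive for every $\tau$. Conditions 1 and 2 hold for every irrational $\omega$.

### 6.2 Frequencies with $\beta(\omega)=0$

Let $s_0=1$ and $s_m=\prod_{j=1}^m|1-e^{2\pi ij\omega}|$. Then $\ln s_m=o(m)$, a fact that goes back to Hardy and Littlewood [32].

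The upper bound follows from equidistribution, since $\int_0^1\ln|1-e^{2\pi iy}|\,dy=0$. For the lower bound, $\beta=0$ implies that

$$
f(z)=\exp\sum_{m\ge1}\frac{z^m}{m(1-e^{2\pi im\omega})}
$$

is holomorphic in the unit disc. It satisfies $f(e^{2\pi i\omega}z)=(1-z)f(z)$, so its $m$-th Taylor coefficient has modulus $1/s_m$. Hence $1/s_m\le e^{o(m)}$.

To verify Condition 3, take $\ell=\lfloor\varepsilon\tau/3\rfloor$. Suppose that $x$ and $x+k\omega$ are both resonant, with $\varepsilon\tau\le k\le3\tau$. Since $k>2\ell$, the $4\ell+2$ points

$$
z_m=e^{2\pi i(x-\ell\omega+m\omega)},\qquad m\in\{-2\ell,\dots,0\}\cup\{k-2\ell,\dots,k\},
$$

are distinct. At each of them, $G_{4\ell}$ contains one of the two resonant products of length $2\ell$ as a factor. Bounding the other factors by (4), we get

$$
|d_{4\ell}(z_m)|\le e^{2\sigma\ell-\varepsilon\ell/2+o(\tau)} .
$$

Lagrange interpolation at $z=0$ gives

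$$
|d_{4\ell}(0)|\le\sum_m\frac{|d_{4\ell}(z_m)|}{\prod_{m'\ne m}|z_m-z_{m'}|} .
$$

For $m=-j$, the denominator equals $s_js_{2\ell-j}\,s_{k+j}/s_{k+j-2\ell-1}$. For $m=k-j$, it equals $s_js_{2\ell-j}\,s_{k-j+2\ell}/s_{k-j-1}$. All of these are $e^{o(\tau)}$.

Thus $|d_{4\ell}(0)|\le e^{2\sigma\ell-\varepsilon\ell/2+o(\tau)}$. But $d_{4\ell}(0)\ge e^{2\sigma\ell}/2$, which is a contradiction for large $\tau$. So Condition 3 holds.

### 6.3 Frequencies with $\beta(\omega)>0$

Now there are $b>0$ and infinitely many denominators $q$ with $|q\omega|_{\mathbb T}\le e^{-bq}$. Fix $0<\varepsilon<\min(b,\sigma/4)$. Let $\tau=2Kq$, where $q$ tends to infinity along these denominators and the integer $K$ is fixed below.

*Values of $\overline\Omega_{0,\tau}$ below $\sigma$ are exponentially rare.* Use (9) with $\ell=\tau$, and with $\varepsilon/16$ in place of $\varepsilon$. If $\overline\Omega_{0,\tau}<\sigma-\varepsilon/8$, then either $x$ is $(\tau,\varepsilon/16)$-resonant, or $\Omega_{-\tau,0}\le-(\sigma-\varepsilon/8)\tau$. For $K$ large enough, (6) bounds the probability of the first event. By (18), the second has probability at most $e^{-(\sigma-\varepsilon/8)\tau}$. Hence there is $\gamma>0$ such that, for large $q$,

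$$
\mu_\infty(\overline\Omega_{0,\tau}<\sigma-\varepsilon/8)\le e^{-2\gamma\tau}. \tag{19}
$$

*Values near $-\sigma$ are superexponentially rare.* Suppose that $\overline\Omega_{0,\tau}\le-\sigma+\varepsilon/4$. Then one of the $K$ consecutive windows $[j-q,j+q]$ that make up $[0,\tau]$ has

$$
\Omega_{j-q,j+q}\le-(2\sigma-\varepsilon/2)q .
$$

The matrix product over this window has norm at least $e^{(\sigma-\varepsilon/4)q}$. Shift the window back by $mq$ steps, with $0\le m\le q$. The phase moves by at most $qe^{-bq}$, so by (5) the norm changes by at most $e^{(\sigma-b)q+o(q)}$. It therefore remains larger than $e^{(\sigma-\varepsilon/2)q}$. Thus none of the times $j-mq$ is $(q,\varepsilon)$-resonant.

By (4), the block $[j,j+q]$ is not positive. Applying (9) repeatedly, we find that the $q$ preceding blocks are all negative. Hence $\Omega_{j-q^2,j}\le-(\sigma-2\varepsilon)q^2$, and (18) yields

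$$
\mu_\infty(\overline\Omega_{0,\tau}\le-\sigma+\varepsilon/4)\le Ke^{-(\sigma-2\varepsilon)q^2}. \tag{20}
$$

*Failure of the FR.* Let $\nu_\tau$ be the distribution of $\overline\Omega_{0,\tau}$ under the measure $e^{-\Omega_{0,\tau}}d\mu_\infty$. These measures live on a fixed compact interval and, by (18), have mass $e^{-\sigma/2}$. Pass to a subsequence along which they converge weakly to a measure $\nu$.

Since $e^{-\Omega_{0,\tau}}\le e^{C\tau}$, the bound (20) shows that $\nu$ gives no mass to $(-\infty,-\sigma+\varepsilon/4)$. It gives no mass to $(0,\infty)$ either, because $\nu_\tau([\eta,\infty))\le e^{-\eta\tau}$ for $\eta>0$. So its support contains a point $-A$ with $0\le A\le\sigma-\varepsilon/4$.

For every $\delta>0$ we have $\liminf\nu_\tau(A^-_\delta)>0$ along the subsequence. Therefore

$$
\mu_\infty(\overline\Omega_{0,\tau}\in A^-_\delta)\ge c_\delta\,e^{-(A+\delta)\tau},\qquad c_\delta>0 .
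$$

If $\delta<\min(\varepsilon/8,\gamma)$, then (19) bounds the probability of $A^+_\delta$, and

$$
\liminf_{\tau\to\infty}\frac1\tau\ln\frac{\mu_\infty(\overline\Omega_{0,\tau}\in A^+_\delta)}{\mu_\infty(\overline\Omega_{0,\tau}\in A^-_\delta)}\le A+\delta-2\gamma<A-\gamma . \tag{21}
$$

The ratio equals $1$ when $A=0$, so necessarily $A>0$. We have proved:

**Theorem 3.** *For every $a>0$ and every irrational $\omega$, the pulsed particle is a reversible, minimal, analytic diffeomorphism of the two-torus, with zero topological entropy and mean dissipation $\sigma=2\ln\cosh(a/2)$. It obeys the steady state FR if and only if $\beta(\omega)=0$. More precisely:*

*(a) If $\beta(\omega)=0$, then (1), (14) and (15) hold.*

*(b) If $\beta(\omega)>0$, there are $A\in(0,\sigma)$ and $\gamma>0$ such that (21) holds for all sufficiently small $\delta$.*

## 7. Concluding remarks

Theorems 2 and 3 show that the steady state FR requires neither a positive Lyapunov exponent nor mixing. In our models the steady state autocorrelation of $\Omega$ is almost periodic, and returns arbitrarily close to its initial value. This is compatible with [4], where the decay of correlations refers to the initial measure, and it shows that the distinction made there matters.

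Of the two ingredients described in [14], the chaotic one can be dropped. The other is not sufficient by itself. For $\beta(\omega)>0$ the pulsed particle is reversible, converges to a steady state of full support, and still violates the FR.

The rate (14) is linear. By Varadhan's lemma,

$$
\lim_{\tau\to\infty}\frac1\tau\ln\langle e^{-\xi\Omega_{0,\tau}}\rangle_\infty=-\sigma\min(\xi,1-\xi).
$$

This function has a corner at $\xi=1/2$, and the whole interval $(-\sigma,\sigma)$ corresponds to that corner. So (1) cannot be obtained from the Gärtner–Ellis theorem, on which the method of [10] relies.

Several questions remain. We have proved that the conditional average of [4] is subexponential, which is what the FR requires, but not that it is bounded. Theorem 2 does not say which smooth fields in (2) fall under case (c); we have exhibited that case for the Harper map and the pulsed particle. The proofs also use a single driving phase and the Möbius form of the dynamics. With more phases, multiple resonances can no longer be excluded in the same way, and interacting particles are beyond the present method.
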